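\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{The super Weil-Petersson constant \\ by direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang, Liu and Xu that the
constant in the large-genus asymptotics of super Weil-Petersson volumes
is \(C=\pi^{-9/2}\), including the relative error \(O(g^{-1})\). For
disconnected surfaces the Stanford--Witten recursion is linear, and the
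Taylor coefficients of the powers of \(z/\sin z\) solve it up to one
small term. A single induction controls the effect of that term. No
earlier asymptotic result on intersection numbers is used. The estimate
is uniform in the descendant degrees, so it also proves the formula
predicted by Griguolo, Papalini, Russo and Seminara for arbitrary
boundary lengths.
\end{abstract}

\tableofcontents

\section{Introduction}

The volumes of moduli spaces of super hyperbolic surfaces are the
building blocks of the genus expansion of JT supergravity. They obey a
recursion found by Stanford and Witten \cite{SW}. Norbury
\cite{NorNew,NorEnum} proved this recursion after writing the volumes in
terms of his classes
\(\Theta_{g,n}\in H^{4g-4+2n}(\overline{\mathcal M}_{g,n},\mathbb Q)\).
In his normalization they are
\[
 V^\Theta_{g,n}(L_1,\ldots,L_n)
 =\int_{\overline{\mathcal M}_{g,n}}\Theta_{g,n}
   \exp\Big(2\pi^2\kappa_1+\frac12\sum_{i=1}^nL_i^2\psi_i\Big),
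 \qquad V^\Theta_{g,n}=V^\Theta_{g,n}(0,\ldots,0).
\]
The aim of this paper is to read off their large-genus behavior,
constant included, directly from the recursion.

The volumes vanish in genus zero. For \(\dd\in\mathbb Z_{\geq0}^n\) with
\(|\dd|=\sum_id_i\leq g-1\), we write throughout
\[
 N=2g-2+n,\qquad D=g-1-|\dd|.
\]
The super intersection numbers are
\[
 [\tau_{d_1}\cdots\tau_{d_n}]^\Theta_g
 =\frac{4^{|\dd|}(2\pi^2)^{D}}{D!}\prod_{i=1}^n(2d_i+1)!!
   \int_{\overline{\mathcal M}_{g,n}}
   \Theta_{g,n}\,\kappa_1^{D}\prod_{i=1}^n\psi_i^{d_i},
\]
so that
\begin{equation}\label{eq:volume}
 V^\Theta_{g,n}(L_1,\ldots,L_n)
 =\sum_{|\dd|\leq g-1}[\tau_{d_1}\cdots\tau_{d_n}]^\Theta_g
  \prod_{i=1}^n\frac{(L_i/2)^{2d_i}}{(2d_i+1)!}.
\end{equation}
We also put \(H(z)=z/\sin z\) and \(S(z)=(\sinh z)/z\), and we denote
the coefficient of \(z^j\) in \(f\) by \([z^j]f\).

The numbers with \(D=0\) are governed by the Br\'ezin--Gross--Witten
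(BGW) tau-function, by a theorem of Chidambaram, Garcia-Failde and
Giacchetto \cite{CGG}. Their large-genus asymptotics were obtained by
Eynard et al.\ \cite{EGGGL} for fixed \(n\), and by Guo, Norbury, Yang
and Zagier \cite{GNYZ} uniformly in \(n\). For the volumes themselves,
Griguolo, Papalini, Russo and Seminara \cite{GPRS} extended a
one-boundary prediction of \cite{SW} to all \(n\). For fixed lengths and
degrees, Huang \cite{Huang} put their prediction in the following form.

\begin{conjecture}[GPRS]\label{conj}
Fix \(n\geq0\), lengths \(L_i\geq0\) and degrees \(d_i\geq0\). As
\(g\to\infty\),
\begin{align}
 V^\Theta_{g,n}(L_1,\ldots,L_n)
 &\sim\frac{\Gamma(2g+n-\frac52)\,\pi^{2g+n-9/2}}{2^{n-1/2}}
   \prod_{i=1}^nS(L_i/4),\label{eq:conj-volume}\\
 [\tau_{d_1}\cdots\tau_{d_n}]^\Theta_g
 &\sim\frac{(2g-3+n)!\,\pi^{2g+n-9/2}}{2^{n+2|\dd|}\sqrt{g-|\dd|-1}}.
 \label{eq:conj-coefficient}
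\end{align}
\end{conjecture}

Following the work of Mirzakhani and Zograf \cite{MZ} on ordinary
volumes, Huang \cite[Theorem~1.5]{Huang} obtained an expansion to all
orders,
\begin{equation}\label{eq:huang}
 V^\Theta_{g,n}\sim C\,\frac{(2g-3+n)!\,\pi^{2g+n}}{2^n\sqrt g}
  \Big(1+\frac{d_n^1}{g}+\frac{d_n^2}{g^2}+\cdots\Big),
\end{equation}
with an unknown constant \(C>0\) independent of \(n\). Huang, Liu and Xu
\cite{HLX} recently evaluated \(C\), and thereby settled
Conjecture~\ref{conj}. Their main theorem is the statement that we
reprove.

\begin{theorem}[{\cite[Theorem~2]{HLX}}]\label{thm:main}
For every fixed \(n\geq0\),
\[
 V^\Theta_{g,n}
 =\frac{\Gamma(2g+n-2)\,\pi^{2g+n-9/2}}{2^n\sqrt g}
  \left(1+O_n(g^{-1})\right).
\]
In particular, the constant in \eqref{eq:huang} is \(C=\pi^{-9/2}\).
\end{theorem}

The proof in \cite{HLX} deforms the volumes into BGW numbers, as Liu and
Xu \cite{LX} had done with the analogous objects in the ordinary case.
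It needs volume ratios, separating sums and a first descendant
correction, all uniformly along the deformation. It then applies the
uniform theorem of \cite{GNYZ} at one end and \eqref{eq:huang} at the
other. We use none of these ingredients. Instead we approximate each
super intersection number by an explicit Taylor coefficient.

\begin{theorem}[Uniform comparison]\label{thm:uniform}
For every fixed \(n\geq1\), uniformly in \(\dd\) with \(|\dd|\leq g-1\),
\begin{equation}\label{eq:uniform}
 [\tau_{d_1}\cdots\tau_{d_n}]^\Theta_g
 =\left(1+O_n(g^{-1})\right)\frac{\pi^{2D-1}(N-1)!}{2}\,[z^{2D}]H(z)^N .
\end{equation}
Consequently, uniformly in all lengths \(L_1,\ldots,L_n\geq0\),
\begin{equation}\label{eq:all-lengths}
 V^\Theta_{g,n}(L_1,\ldots,L_n)
 =\left(1+O_n(g^{-1})\right)\frac{\pi^{2g-3}(N-1)!}{2}\,
  [z^{2g-2}]\,H(z)^N\prod_{i=1}^nS\Big(\frac{L_iz}{2\pi}\Big).
\end{equation}
\end{theorem}

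Up to normalization, these main terms are the ones predicted in
\cite[equations~(2.11a) and~(2.5) of the arXiv version]{GPRS}. To our
knowledge their uniform validity has not been proved before.
Theorem~\ref{thm:main} follows from them by Laplace's method.

The proof of Theorem~\ref{thm:uniform} has three steps. First we allow
disconnected surfaces, which makes the recursion linear. Next we divide
by the predicted answer. The recursion then becomes an average over one
step of a Markov chain that lowers \(N\) by one, plus a term of weight
at most \(1/(8(N-1))\). Finally we show that the chain drifts towards the
states with \(n=1\) and \(D=0\), where the answer is known in closed
form. The key fact is that one step shrinks \(D\) on average by a factor
of at most \(1-3/N\). This is a restatement of the coefficientwise
inequality \(z\tan z\geq3(1-z\cot z)\).

Several of the ideas have precedents. The linearization is the usual
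passage from a free energy to a partition function annihilated by
Virasoro operators. Expanding at the smallest degree, and treating the
number of markings as a random walk, goes back to Aggarwal \cite{Agg};
see also \cite{GNYZ}. Elvey Price, Fang, Louf and Wallner \cite{EFLW}
turn linear recurrences into random walks by dividing by a guessed
asymptotic form. For ordinary volumes, Wang et al.\ \cite{Wang} compare
a positive recursion with an explicit solvable model. Their comparison
loses a factor \(e^{O(\sqrt g)}\), and they reach the constant through a
deformation and Painlev\'e~I. Here the comparison is sharp and gives the
constant itself.

Sections~\ref{sec:identities} and~\ref{sec:chain} set up the linear
recursion and the chain. Sections~\ref{sec:barrier}
and~\ref{sec:uniform} prove Theorem~\ref{thm:uniform}.
Section~\ref{sec:constant} deduces Theorem~\ref{thm:main}, and
Section~\ref{sec:gprs} deduces Conjecture~\ref{conj}. We do not revisit
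the results of \cite{HLX} on the coefficients \(d_n^r\) or on fixed
genus. Implied constants are absolute unless a subscript says otherwise.

\section{Exact identities and a linear recursion}
\label{sec:identities}

We quote three exact facts about super volumes, and nothing else. For a
nonempty vector \(\dd\), collect all genera in the formal series
\[
 F(\dd)=\sum_{D\geq0}
 [\tau_{d_1}\cdots\tau_{d_n}]^\Theta_{D+|\dd|+1}\,(z/\pi)^{2D},
\]
which is symmetric in the entries of \(\dd\). Define \(b_\ell>0\) by
\(1/\cos z=\sum_{\ell\geq0}b_\ell z^{2\ell}\).

The first fact is the Stanford--Witten recursion
\cite[Theorem~2]{NorEnum}. Its coefficient form is written out in
\cite[Section~2.1, (III)]{Huang}. For \(d\geq0\) and a possibly empty
vector \(\ee\), it reads
\begin{equation}\label{eq:connected}
\begin{aligned}
 F(d,\ee)={}&\frac18\one_{d=0,\,\ee=\varnothing}
 +\sum_{\ell\geq0}b_\ell z^{2\ell}\bigg[
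   \sum_j(2e_j+1)F(e_j+d+\ell,\ee_{\widehat j})\\
 &\qquad+2\sum_{p+q=d+\ell-1}\Big(F(p,q,\ee)
   +\sum_{I\sqcup J}F(p,\ee_I)F(q,\ee_J)\Big)\bigg].
\end{aligned}
\end{equation}
Here \(p,q\geq0\), the vector \(\ee_{\widehat j}\) omits \(e_j\), and
\(I\sqcup J\) runs over ordered splittings of the indices of \(\ee\).
By induction on \(N\), every \(F(\dd)\) has nonnegative coefficients.

The second fact is the one-point formula
\[
 \int_{\overline{\mathcal M}_{g,1}}\Theta_{g,1}\psi_1^{g-1}
 =\frac{(2g-1)!!\,(2g-3)!!}{8^g\,g!}.
\]
Bertola and Ruzza \cite{BR} computed it from the BGW tau-function, which
generates these integrals by \cite{CGG}. With Stirling's formula it gives
\begin{equation}\label{eq:one-point}
 \frac{2\pi\,[\tau_{g-1}]^\Theta_g}{(2g-2)!}
 =\frac{\pi g}{16^g}\binom{2g}{g}^2=1-\frac1{4g}+O(g^{-2}).
\end{equation}

The third fact, needed only for \(n=0\), is Norbury's relation
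\cite[Section~1]{NorEnum}
\begin{equation}\label{eq:dilaton}
 (2g-2)V^\Theta_{g,0}=V^\Theta_{g,1}(2\pi i)\qquad(g\geq2).
\end{equation}

Now define the disconnected series
\[
 Z(\dd)=\sum_{P}\prod_{I\in P}F(\dd_I),\qquad Z(\varnothing)=1,
\]
where \(P\) runs over the set partitions of the indices of \(\dd\).
Sorting the partitions by the block of the first index gives
\begin{equation}\label{eq:block}
 Z(d,\ee)=\sum_{I\sqcup J}F(d,\ee_I)\,Z(\ee_J).
\end{equation}

\begin{lemma}[Linear recursion]\label{lem:linear}
For all \(d\) and \(\ee\),
\[
 Z(d,\ee)=\frac18\one_{d=0}\,Z(\ee)
 +\sum_{\ell\geq0}b_\ell z^{2\ell}\bigg[
   \sum_j(2e_j+1)Z(e_j+d+\ell,\ee_{\widehat j})
   +2\sum_{p+q=d+\ell-1}Z(p,q,\ee)\bigg].
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:connected} to each \(F(d,\ee_I)\) in \eqref{eq:block}.
The constant term occurs only for \(I=\varnothing\), and gives
\(\frac18\one_{d=0}Z(\ee)\). For fixed \(\ell\) and \(j\), the terms with
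coefficient \(2e_j+1\) add up to \(Z(e_j+d+\ell,\ee_{\widehat j})\), by
\eqref{eq:block} again. For fixed \(\ell,p,q\), the two remaining kinds
of terms list the partitions in \(Z(p,q,\ee)\) in which the first two
indices lie in the same block and in different blocks, respectively.
\end{proof}

\section{The comparison numbers and a Markov chain}
\label{sec:chain}

The even Taylor coefficients of \(H\) are positive. For all integers
\(N\geq1\) and \(D\geq0\), put
\[
 M_{N,D}=(N-1)!\,[z^{2D}]H(z)^N>0 .
\]
If \(N=N_1+N_2\) and \(D=D_1+D_2\), then \(H^N=H^{N_1}H^{N_2}\) gives
\begin{equation}\label{eq:product}
 \frac{M_{N_1,D_1}M_{N_2,D_2}}{M_{N,D}}
 \leq\frac{(N_1-1)!\,(N_2-1)!}{(N-1)!},
 \qquad\text{in particular}\qquad
 \frac{M_{N-1,D}}{M_{N,D}}\leq\frac1{N-1}.
\end{equation}

\begin{lemma}[Total mass and first moment]\label{lem:model}
Let \(N\geq2\), \(D\geq0\) and \(k_\ell=N-1-2(D-\ell)\). Then
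\begin{align}
 \sum_{\ell=0}^Db_\ell k_\ell M_{N-1,D-\ell}&=M_{N,D},\label{eq:mass}\\
 \sum_{\ell=0}^D\ell\,b_\ell k_\ell M_{N-1,D-\ell}
 &\geq\frac{3D}{N}M_{N,D}.\label{eq:moment}
\end{align}
\end{lemma}

\begin{proof}
Let \(\eta(z)=zH'/H=1-z\cot z=2\sum_{j\geq1}\zeta(2j)(z/\pi)^{2j}\).
Since \(1-\eta=H\cos z\), we have
\((N-1-z\partial_z)H^{N-1}=(N-1)H^N\cos z\). In coefficients,
\[
 k_\ell M_{N-1,D-\ell}=(N-1)!\,[z^{2D-2\ell}]\,H^N\cos z .
\]
Summing against \(b_\ell\) divides the series by \(\cos z\), which proves
\eqref{eq:mass}. Summing against \(\ell b_\ell\) multiplies it by
\(z\tan z/(2\cos z)\). Now \(z\tan z=\eta(2z)-\eta(z)\), so each
coefficient of \(z\tan z\) is at least three times that of \(\eta\).
The left side of \eqref{eq:moment} is therefore at least
\[
 \frac32(N-1)!\,[z^{2D}]\,\eta H^N
 =\frac{3}{2N}(N-1)!\,[z^{2D}]\,z\partial_zH^N
 =\frac{3D}{N}M_{N,D}.\qedhere
\]
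\end{proof}

A \emph{state} is a pair \(s=(D;\dd)\), where \(D\geq0\) is an integer
and \(\dd\) is an unordered list of \(n\geq1\) nonnegative integers. Its
\emph{level} is \(N=2D+2|\dd|+n\). Each level contains finitely many
states. We call \(s\) \emph{terminal} if \(n=1\) and \(D=0\). The
quantity to be estimated is
\[
 R(s)=\frac{2\pi\,[z^{2D}]Z(\dd)}{M_{N,D}} .
\]

Let \(N\geq2\), and write \(\dd=(d,\ee)\) with \(d\) a \emph{smallest}
entry. For each \(0\leq\ell\leq D\) there are two kinds of moves from
\(s\), both leading to level \(N-1\):
\begin{itemize}
\item for each \(j\), a \emph{merge} to
 \((D-\ell;\,e_j+d+\ell,\ee_{\widehat j})\), of weight \(w=2e_j+1\);
\item for each ordered pair \(p,q\geq0\) with \(p+q=d+\ell-1\), a
 \emph{split} to \((D-\ell;\,p,q,\ee)\), of weight \(w=2\).
\end{itemize}
For a given \(\ell\), the weights add up to
\(\sum_j(2e_j+1)+2(d+\ell)=k_\ell\). By \eqref{eq:mass}, the numbers
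\[
 b_\ell\,w\,M_{N-1,D-\ell}/M_{N,D}
\]
therefore form a probability distribution on the moves. Let \(s'\) be
the random state that results. A prime on any quantity denotes its value
at \(s'\), and \(\E\) denotes expectation over this single step.

Let \(m=m(s)\) be the number of zero entries of \(\dd\) if \(n\geq2\),
and put \(m=0\) if \(n=1\). In both cases \(\ee\) has exactly
\[
 r=m-\one_{m\geq1}
\]
zero entries. If \(m\geq1\), then \(d=0\), and \(s^-=(D;\ee)\) is a state
of level \(N-1\). Put
\[
 \rho(s)=\frac{M_{N-1,D}}{M_{N,D}}\leq\frac1{N-1},\qquad
 (Tf)(s)=\E f(s')+\frac18\one_{m\geq1}\,\rho(s)f(s^-).
\]
The operator \(T\) is linear and preserves nonnegativity. Taking the
coefficient of \(z^{2D}\) in Lemma~\ref{lem:linear} gives
\begin{equation}\label{eq:fixed}
 R=TR\qquad\text{at every level }N\geq2 .
\end{equation}
Note that for \(\dd=(0)\) the term \(\frac18Z(\varnothing)\) does not
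contribute, because \(N\geq2\) forces \(D\geq1\).

\section{An approximate solution and a barrier}
\label{sec:barrier}

On states of level \(N\geq2\), define
\[
 \phi=1+\frac{m-4}{8}\,\rho,\qquad \sigma=m+\frac{1+D}{N}.
\]
The term \(-\rho/2\) in \(\phi\) has the shape of the first correction
predicted in \cite{GPRS}. The term \(m\rho/8\) accounts for components
of type \((g,n)=(1,1)\).

\begin{lemma}[Approximate solution]\label{lem:approx}
On terminal states of level \(N\geq2\), \(R-\phi=O(N^{-2})\). Moreover,
there is an absolute constant \(c_0\) such that
\(|T\phi-\phi|\leq c_0\sigma/N^2\) on all states of level \(N\geq3\).
\end{lemma}

\begin{proof}
On a terminal state, \(N=2g-1\) and \(\phi=1-1/(4g-4)\), while \(R\) is
given by \eqref{eq:one-point}. This proves the first claim.

For the second, let \(\Sigma_\ell=\sum w\,(m'-4)\), summed over the moves
with a given \(\ell\). Suppose that \(d+\ell\geq1\). The merged entry is
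then positive, so a merge has \(m'=r-\one_{e_j=0}\), and the merges with
\(e_j=0\) have total weight \(r\). A split has
\(m'=r+\one_{p=0}+\one_{q=0}\), and each of these two indicators has
total weight \(2\). Hence
\[
 \Sigma_\ell=(r-4)k_\ell-r+4=(r-4)(k_\ell-1).
\]
If \(d=\ell=0\), there are no splits. Every merge has \(m'=r\), except
that \(m'=0\) when \(\ee=(0)\), in which case \(k_0=r=1\). So here
\(\Sigma_0=(r-4)(k_0-1)+O(r+1)\).

Apply \eqref{eq:mass} with \(N-1\) in place of \(N\), which replaces
\(k_\ell\) by \(k_\ell-1\). Since \(M_{N-2,D}/M_{N,D}=O(N^{-2})\) by
\eqref{eq:product}, we obtain
\[
 \E\big[(m'-4)\rho'\big]
 =\sum_{\ell=0}^Db_\ell\Sigma_\ell\frac{M_{N-2,D-\ell}}{M_{N,D}}
 =(r-4)\rho+O\Big(\one_{d=0}\frac{r+1}{N^2}\Big).
\]
If \(m\geq1\), we also have \(\rho\,\phi(s^-)=\rho+O((r+1)/N^2)\). As
\(r+\one_{m\geq1}=m\), it follows that
\[
 T\phi=\phi+O\big(\one_{d=0}(r+1)/N^2\big).
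\]
The factor \(\one_{d=0}(r+1)\) equals \(m\) unless \(\dd=(0)\). In that
case it equals \(1\), while \(N=2D+1\) gives \(\sigma\geq\frac12\).
\end{proof}

To absorb this defect we use a Lyapunov function. It has one term for
each of the quantities \(D\), \(m\) and \(n\). Put \(h=n\) if \(n\geq2\)
and \(h=0\) if \(n=1\), and let
\[
 u=2^m-1\geq m,\qquad v=e^{16h/N}\in[1,e^{16}].
\]

\begin{lemma}[Drift estimates]\label{lem:drift}
There is an absolute constant \(c\geq1\) such that, on every nonterminal
state of sufficiently large level,
\begin{align}
 \E D'&\leq(1-3/N)D,\label{eq:drift-D}\\
 \E u'&\leq\tfrac34u+c(1+D)/N,\label{eq:drift-u}\\
 \E v'&\leq(1-3/N)v+c(u+D)/N.\label{eq:drift-v}
\end{align}
\end{lemma}

\begin{proof}
Since \(D'=D-\ell\), inequality \eqref{eq:drift-D} is \eqref{eq:moment}.

For \eqref{eq:drift-u}, condition on a value of \(\ell\) of positive
probability, so that \(k_\ell\geq\max(1,r)\). We have \(m'\leq r\) unless
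the move is a split with \(p=0\) or \(q=0\). That event has conditional
probability at most \(4/k_\ell\), and on it \(m'\leq r+2\). Thus
\[
 \E[u'\mid\ell]\leq(2^r-1)+12\cdot2^r/k_\ell .
\]
The first term is at most \(u/2\). If \(r\geq48\), the second is at most
\(2^r/4\leq u/4\). If \(r<48\), it is \(O((1+D)/N)\), because
\(N=1+k_\ell+2(D-\ell)\leq2k_\ell(1+D)\).

For \eqref{eq:drift-v}, note that \(|h'-h|\leq2\), and hence
\begin{equation}\label{eq:v-step}
 \frac{v'}{v}=\exp\frac{16\xi}{N-1}=1+\frac{16\xi}{N}+O(N^{-2}),
 \qquad \xi=h'-h+\frac hN=O(1).
\end{equation}
In particular \(\E v'=v+O(1/N)\), which suffices when \(u+D\geq1\).

It remains to treat \(m=D=0\). Then \(\ell=0\), and \(n\geq2\) because
the state is not terminal. All entries are positive, so \(n\leq N/3\).
Since \(d\) is a smallest entry, \((2d+1)n\leq N\), so the probability
\(2d/(N-1)\) of a split is at most \(1/n\). A split raises \(n\) by one
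and a merge lowers it by one. Therefore
\[
 \E\xi\leq-\frac12+\frac2N\quad(n=2),\qquad
 \E\xi\leq-1+\frac2n+\frac nN\quad(3\leq n\leq N/3).
\]
The second bound is convex in \(n\), so it is largest at \(n=3\) or
\(n=N/3\). For \(N\geq36\) we get \(\E\xi\leq-\frac14\) in all cases.
Now \eqref{eq:v-step} gives \(\E v'\leq(1-4/N+O(N^{-2}))v\), which
implies \eqref{eq:drift-v} for large \(N\).
\end{proof}

Put \(A=2c\) and \(B=2c(1+A)\), and define
\[
 Y=u+Av+BD,\qquad \Psi=Y/N^2 .
\]

\begin{proposition}[Barrier]\label{prop:barrier}
There is \(N_0\geq3\) such that \(T\Psi\leq\Psi-\sigma/(5N^2)\) on every
nonterminal state of level \(N\geq N_0\).
\end{proposition}

\begin{proof}
Add the three drift estimates. By the choice of \(A\) and \(B\), and
since \(v\geq1\),
\[
 \E Y'\leq\Big(\frac34+\frac{Ac}N\Big)u+\Big(1-\frac5{2N}\Big)(Av+BD).
\]
When \(m\geq1\), passing from \(s\) to \(s^-\) keeps \(D\), lowers \(m\),
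and does not increase \(h/N\), because \((n-1)/(N-1)\leq n/N\). So
\(Y(s^-)\leq Y(s)\), and
\[
\begin{aligned}
 N^2\,T\Psi
 &\leq\frac{N^2}{(N-1)^2}\Big(\E Y'+\frac{Y}{8(N-1)}\Big)\\
 &\leq\Big(\frac34+O(N^{-1})\Big)u
   +\Big(1+\frac{2+\frac18-\frac52}{N}+O(N^{-2})\Big)(Av+BD).
\end{aligned}
\]
Here \(2+\frac18-\frac52=-\frac38\). For large \(N\), the right side is
therefore at most
\[
 Y-\frac u5-\frac{Av+BD}{5N}\leq Y-\frac\sigma5 .\qedhere
\]
\end{proof}

\section{The uniform comparison}
\label{sec:uniform}

\begin{proposition}[Disconnected estimate]\label{prop:disconnected}
On all states, \(R=1+O_n(N^{-1})\).
\end{proposition}

\begin{proof}
The single state of level one can be ignored. Since \(\Psi\geq N^{-2}\),
Lemma~\ref{lem:approx} lets us choose \(K\geq5c_0\) such that
\begin{equation}\label{eq:induction}
 |R-\phi|\leq K\Psi
\end{equation}
holds on the terminal states and on the finitely many states with
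\(2\leq N<N_0\). On any other state, \eqref{eq:fixed} and induction on
the level give
\[
 |R-\phi|\leq T|R-\phi|+|T\phi-\phi|
 \leq K\,T\Psi+\frac{c_0\sigma}{N^2}\leq K\Psi,
\]
by Lemma~\ref{lem:approx} and Proposition~\ref{prop:barrier}. So
\eqref{eq:induction} holds at all levels \(N\geq2\). Finally,
\(m\leq n\) and \(D\leq N/2\), so both \(\phi-1\) and \(\Psi\) are
\(O_n(N^{-1})\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We have to discard the disconnected terms; there are none if \(n=1\).
By \eqref{eq:block} and nonnegativity, coefficientwise,
\[
 0\leq Z(d,\ee)-F(d,\ee)
 \leq\sum_{I\sqcup J,\ J\neq\varnothing}Z(d,\ee_I)\,Z(\ee_J).
\]
Consider one of these fewer than \(2^n\) products. By
Proposition~\ref{prop:disconnected}, its coefficient of \(z^{2D}\) is
\(O_n\big(\sum_{D_1+D_2=D}M_{N_1,D_1}M_{N_2,D_2}\big)\), where
\(N_1,N_2\geq1\) are the levels of \((D_1;d,\ee_I)\) and
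\((D_2;\ee_J)\). We have \(N_1+N_2=N\), and distinct \(D_1\) give
distinct \(N_1\). By \eqref{eq:product}, the sum is at most
\[
 \frac{M_{N,D}}{N-1}\sum_{N_1=1}^{N-1}\binom{N-2}{N_1-1}^{-1}
 \leq\frac{3M_{N,D}}{N-1}.
\]
Hence \(2\pi[z^{2D}]F(\dd)=M_{N,D}(1+O_n(N^{-1}))\). Since \(N\geq g\),
this proves \eqref{eq:uniform}. Substituting it in \eqref{eq:volume},
where all terms are nonnegative, gives \eqref{eq:all-lengths}.
\end{proof}

\section{Evaluating the constant}
\label{sec:constant}

\begin{lemma}[Coefficient asymptotics]\label{lem:laplace}
Let \(N\geq2\). Let \(f\) be entire, with \(f(-z)=(-1)^{N-1}f(z)\), and
suppose that \(e^{-|\operatorname{Im}z|}f(z)\) is bounded on the strip
\(|\operatorname{Re}z|\leq\pi/2\). If \(|f|\) and \(|f''|\) are at most
\(\Lambda e^{|y|}\) at \(\pi/2+iy\) for all real \(y\), then
\[
 [z^{N-1}]\,f(z)H(z)^N
 =\sqrt{\frac2{\pi N}}\,\big(f(\pi/2)+O(\Lambda/N)\big).
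\]
\end{lemma}

\begin{proof}
The left side is the residue at \(0\) of the odd function
\(f(z)/\sin^Nz\). This function has no other pole in the strip, and it
decays there as \(|\operatorname{Im}z|\to\infty\). Move the contour to
the two boundary lines. They contribute equally, so the residue is
\[
 \frac1\pi\int_{\mathbb R}\frac{f(\pi/2+iy)}{\cosh^Ny}\,dy .
\]
Write \(f(\pi/2+iy)=f(\pi/2)+iyf'(\pi/2)+O(\Lambda y^2e^{|y|})\). The
linear term integrates to zero. By Laplace's method,
\[
 \int_{\mathbb R}\frac{dy}{\cosh^Ny}
 =\sqrt{\frac{2\pi}N}\,\big(1+O(N^{-1})\big),\qquad
 \int_{\mathbb R}\frac{y^2e^{|y|}}{\cosh^Ny}\,dy=O(N^{-3/2}),
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(n\geq1\). Since \([z^{2g-2}]H^N=[z^{N-1}]z^{n-1}H^N\), we can
combine \eqref{eq:uniform} for \(\dd=0\) with Lemma~\ref{lem:laplace} for
\(f=z^{n-1}\). As \(N=2g+O_n(1)\), this gives
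\[
 V^\Theta_{g,n}
 =\frac{\pi^{2g-3}(N-1)!}{2}\cdot\frac{(\pi/2)^{n-1}}{\sqrt{\pi g}}
  \left(1+O_n(g^{-1})\right)
 =\frac{(N-1)!\,\pi^{2g+n-9/2}}{2^n\sqrt g}\left(1+O_n(g^{-1})\right).
\]

For \(n=0\), use \eqref{eq:dilaton}, \eqref{eq:volume} and the
one-marking case of \eqref{eq:uniform}. Its error is uniform in the
degree, so
\[
\begin{aligned}
 (2g-2)V^\Theta_{g,0}
 &=\sum_{d=0}^{g-1}\frac{(-1)^d\pi^{2d}}{(2d+1)!}[\tau_d]^\Theta_g\\
 &=\frac{\pi^{2g-3}(2g-2)!}{2}\Big([z^{2g-2}]\frac{\sin z}{z}H^{2g-1}
   +O(g^{-1})\,[z^{2g-2}]\frac{\sinh z}{z}H^{2g-1}\Big).
\end{aligned}
\]
By Lemma~\ref{lem:laplace}, the expression in parentheses equals
\(\frac2\pi(\pi g)^{-1/2}(1+O(g^{-1}))\). Hence
\(V^\Theta_{g,0}=(2g-3)!\,\pi^{2g-9/2}g^{-1/2}(1+O(g^{-1}))\), as
required.
\end{proof}

\section{Boundary lengths and the GPRS conjecture}
\label{sec:gprs}

Other choices of \(f\) give Conjecture~\ref{conj}, with the same error
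terms as in \cite{HLX}.

\begin{theorem}\label{thm:gprs}
Formula \eqref{eq:conj-coefficient} holds with relative error
\(O_{n,\dd}(g^{-1})\). Formula \eqref{eq:conj-volume} holds with relative
error \(O_n\big((1+\sum_iL_i)^2/g\big)\), hence uniformly when
\(\sum_iL_i=o(\sqrt g)\).
\end{theorem}

\begin{proof}
We use \(\Gamma(N)/\sqrt N=\Gamma(N-\frac12)(1+O(N^{-1}))\). For \(n=0\),
both claims then restate Theorem~\ref{thm:main}, so let \(n\geq1\).
The first claim follows from \eqref{eq:uniform} and
Lemma~\ref{lem:laplace} with \(f=z^{2|\dd|+n-1}\).

For the second, use \eqref{eq:all-lengths} and
\(f=z^{n-1}\prod_iS(L_iz/2\pi)\), for which
\(f(\pi/2)=(\pi/2)^{n-1}\prod_iS(L_i/4)\). For \(\lambda\geq0\), the
representation \(S(\lambda z)=\frac12\int_{-1}^1e^{\lambda zt}\,dt\)
gives \(|\partial_z^jS(\lambda z)|\leq\lambda^jS(\lambda\operatorname{Re}z)\).
So Lemma~\ref{lem:laplace} applies with
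\(\Lambda=O_n\big((1+\sum_iL_i)^2f(\pi/2)\big)\), and the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agg} A.~Aggarwal,
\emph{Large genus asymptotics for intersection numbers and principal
strata volumes of quadratic differentials},
Invent. Math. \textbf{226} (2021), 897--1010.

\bibitem{BR} M.~Bertola and G.~Ruzza,
\emph{Brezin--Gross--Witten tau function and isomonodromic deformations},
Commun. Number Theory Phys. \textbf{13} (2019), 827--883;
arXiv:1812.02116.

\bibitem{CGG} N.~K.~Chidambaram, E.~Garcia-Failde, and A.~Giacchetto,
\emph{Relations on \(\overline{\mathcal M}_{g,n}\) and the negative
\(r\)-spin Witten conjecture},
Invent. Math. \textbf{241} (2025), 929--997.

\bibitem{EFLW} A.~Elvey Price, W.~Fang, B.~Louf, and M.~Wallner,
\emph{Bivariate asymptotics via random walks: application to large genus
maps}, arXiv:2506.06924.

\bibitem{EGGGL} B.~Eynard, E.~Garcia-Failde, A.~Giacchetto, P.~Gregori,
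and D.~Lewa\'nski,
\emph{Resurgent large genus asymptotics of intersection numbers},
arXiv:2309.03143.

\bibitem{GPRS} L.~Griguolo, J.~Papalini, L.~Russo, and D.~Seminara,
\emph{Asymptotics of Weil-Petersson volumes and two-dimensional quantum
gravities}, SciPost Phys. \textbf{17} (2024), 156; arXiv:2402.07276.

\bibitem{GNYZ} J.~Guo, P.~Norbury, D.~Yang, and D.~Zagier,
\emph{Combinatorics and large genus asymptotics of the
Br\'ezin--Gross--Witten numbers}, arXiv:2412.20388.

\bibitem{Huang} X.~Huang,
\emph{Large genus asymptotics of super Weil-Petersson volumes},
arXiv:2501.07848.

\bibitem{HLX} X.~Huang, K.~Liu, and H.~Xu,
\emph{The super Weil-Petersson asymptotic expansion and the
coefficients}, arXiv:2611.06621.

\bibitem{LX} K.~Liu and H.~Xu,
\emph{Uniform asymptotics and the Weil--Petersson constant},
arXiv:2610.33752.

\bibitem{MZ} M.~Mirzakhani and P.~Zograf,
\emph{Towards large genus asymptotics of intersection numbers on moduli
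spaces of curves}, Geom. Funct. Anal. \textbf{25} (2015), 1258--1289.

\bibitem{NorNew} P.~Norbury,
\emph{A new cohomology class on the moduli space of curves},
Geom. Topol. \textbf{27} (2023), 2695--2761.

\bibitem{NorEnum} P.~Norbury,
\emph{Enumerative geometry via the moduli space of super Riemann
surfaces}, J. Geom. Phys. \textbf{222} (2026), 105750; arXiv:2005.04378.

\bibitem{SW} D.~Stanford and E.~Witten,
\emph{JT gravity and the ensembles of random matrix theory},
Adv. Theor. Math. Phys. \textbf{24} (2020), 1475--1680.

\bibitem{Wang} Q.~Wang, Z.~Li, B.~Qiu, S.~Wang, Y.~Zhong, K.~Chen, and
R.~Xia,
\emph{Uniform large-genus asymptotics of Weil-Petersson volumes and phase
transitions of random hyperbolic surfaces}, arXiv:2610.35492.

\end{thebibliography}
\end{document}
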